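\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Anomalous Dimension from Angular Momentum Resolved Mutual Information of Interacting Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a free scalar field with cut-off $\Lambda$, the entropy of a ball of radius $R$ in the angular momentum channel $\ell$ grows as $\frac16\ln[\Lambda R/\ell]$ at criticality and saturates in the gapped phase. We determine what becomes of this signature in an interacting relativistic theory with canonical fields, without expanding in the coupling or in $1/N$. As $R\to\infty$ at fixed $\ell/R$, the modes of a channel near the entangling sphere approach a mixed Gaussian state. Their entropy is extensive in both phases, and their entanglement of formation across the sphere is bounded even at criticality. The signature survives in their mutual information, which equals $\frac18(1-\eta)^2\ln[\Lambda R/\ell]+O(1)$ at a critical point with anomalous dimension $\eta$ and is bounded in a gapped phase. The coefficient never exceeds $1/8$, so the free value $1/3$ is not recovered at weak coupling or at large $N$.
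\end{abstract}

\maketitle

Entanglement is a sensitive probe of criticality in one spatial dimension. The entropy of a long interval grows logarithmically at a critical point, with a coefficient fixed by the central charge, and it saturates once a gap opens~\cite{HLW,CC}. In $d>1$ dimensions a scalar field obeys an area law with or without a gap~\cite{Bombelli,Srednicki,ECP}, and universal information appears only in subleading terms~\cite{CH}.

A leading order signature can be restored by resolving the entropy of a ball of radius $R$ into angular momentum channels. Sarkar, Moitra and Sensarma~\cite{SMS} found numerically that a free massless field with cut-off $\Lambda$ has $S_\ell\simeq\frac16\ln[\Lambda R/2\ell]$ for $1\ll\ell\ll\Lambda R$, whereas $S_\ell$ saturates for a massive field. The massless law and its constant term also follow from the modular Hamiltonian of the radial modes~\cite{HV}, and there are now exact results for the radial modes of free fermions~\cite{AM}. These calculations use the decoupling of the channels, which is special to free fields. For interacting fields, the total entropy has been studied in the $\epsilon$ and $1/N$ expansions~\cite{MFS,WWS}, and the part carried by the dressed propagator has been isolated in perturbation theory~\cite{IMS}. Ref.~\cite{SMS} proposed that the free scaling of $S_\ell$ carries over to interacting theories such as the $O(N)$ model. This leaves two questions. Does a single channel still detect criticality when the field interacts? If so, does it identify the fixed point?

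Here we answer these questions in the limit $R\to\infty$ at fixed $k=\ell/R$, which keeps the scaling variable $\Lambda R/\ell=\Lambda/k$ finite. Under the hypotheses stated below, we obtain the following results.

(a) The modes of a channel near the entangling sphere converge to a Gaussian state, fixed by the exact two-point function. This needs neither a gap nor a weak coupling.

(b) The entropy no longer separates the phases. In any interacting theory, the channel entropy of a shell grows in proportion to its thickness. If a connected four-point function is nonzero, $S_\ell$ of the whole ball diverges at fixed $\Lambda R/\ell$. The entanglement of formation between shells on the two sides of the sphere stays bounded even at criticality.

(c) The mutual information $I$ between these shells, which is $2S_\ell$ for a free field, does separate the phases. It is bounded in a gapped phase. At an interacting critical point with anomalous dimension $\eta$,
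\beq
I=\frac{(1-\eta)^2}{8}\,\ln\left[\frac{\Lambda R}{\ell}\right]+O(1).
\label{main}
\eeq
This is our main result. The leading scaling of a single channel thus measures a critical exponent.

The mutual information of one dimensional Bose gases has been extracted from measured covariance matrices~\cite{Tajik}. Result (a) shows that for a large sphere this Gaussian procedure gives the true entropies of the shells, even at a strongly coupled critical point.

We consider a real scalar field $\phi$ in $d\ge2$ spatial dimensions, with $\langle\phi\rangle=0$. It may be one component of a multiplet. We make two assumptions.

(H1) The theory obeys the Wightman axioms~\cite{SW} and has a unique vacuum.

(H2) The fields $\phi$ and $\pi=\partial_t\phi$ exist at sharp times and obey the canonical commutation relations. Their correlators are H\"older continuous in time. Appendix B gives the precise form.

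The models we have in mind are the $\phi^4$ and $O(N)$ theories in 2+1 dimensions. They are superrenormalizable, and they flow to the Wilson--Fisher fixed point when the mass is tuned. For these models (H1) and (H2) are the usual working assumptions, which we do not prove.

Let $X(p)/2$ and $P(p)/2$ be the Fourier transforms of the equal time correlators $\langle\phi\phi\rangle$ and $\langle\pi\pi\rangle$. The K\"all\'en--Lehmann representation gives
\beq
X(p)=\int\frac{d\rho(\mu)}{\sqrt{p^2+\mu^2}},\quad
P(p)=\int d\rho(\mu)\sqrt{p^2+\mu^2},
\label{KL}
\eeq
where $\rho$ is a probability measure. The symmetrized correlator of $\phi$ and $\pi$ vanishes. We call the field interacting when $\rho$ is not concentrated at one mass, so that $\phi$ obeys no Klein--Gordon equation. The Cauchy--Schwarz inequality $P\ge1/X$ is then strict, including at $p=0$. By continuity,
\beq
c\equiv\min_{0\le p\le\Lambda}\left[P(p)-\frac1{X(p)}\right]>0 .
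\label{cdef}
\eeq
We write $b=P(\Lambda)/c\ge1$. A free field has $c=0$.

As in Ref.~\cite{SMS}, we keep only momenta below $\Lambda$. Here $\Lambda$ is the resolution of the probe and does not alter the dynamics. Fix a real normalized spherical harmonic $Y$ of degree $\ell$, and let $\nu=\ell+(d-2)/2$. Let $\Lambda r_j$ be the $j$th positive zero of $J_\nu$. The functions
\beq
e_j(p)=N_j\sqrt{pr_j}\,J_\nu(pr_j),\quad
N_j=\frac{\sqrt{2/r_j}}{\Lambda|J_\nu'(\Lambda r_j)|},
\label{ej}
\eeq
form an orthonormal basis on $0<p<\Lambda$. Smearing $\phi$ and $\pi$ with
\beq
f_j(\xx)=\frac{Y(\hat\xx)}{r^{(d-1)/2}}\int_0^\Lambda dp\,\sqrt{pr}\,J_\nu(pr)\,e_j(p),\quad r=|\xx|,
\label{fj}
\eeq
defines canonical pairs $(\phi_j,\pi_j)$. Up to normalization, $\phi_j$ is the $Y$ component of the cut-off field on the sphere of radius $r_j$. This is the Bessel grid of Ref.~\cite{LC}, and Ref.~\cite{PDK} discusses such sampling for entanglement. The covariances $\int Xe_ie_j\,dp$ and $\int Pe_ie_j\,dp$ are the kernels of Ref.~\cite{SMS} on this grid, with the exact $X$ and $P$. For a free field the chain of all these modes is in a pure state.

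We define $S_\ell(R)$ as the von Neumann entropy of the vacuum restricted to the modes with $r_j\le R$. Let the shell $A_n$ consist of the last $n$ of these modes, and the shell $B_n$ of the next $n$. For $0<k\le\Lambda/2$ we define
\beq
\begin{split}
S^{(n)}(k)&=\lim_{R\to\infty}S(A_n),\\
I(k)&=\lim_{n\to\infty}\lim_{R\to\infty}\left[S(A_n)+S(B_n)-S(A_nB_n)\right],
\end{split}
\label{defs}
\eeq
where $\ell/R\to k$. These are entropies of the full interacting state.

We first identify the limiting state. A mode of the channel is spread over a large sphere, which suggests a central limit theorem. The standard versions assume summable correlations~\cite{GVV,Requardt}, which fail at a critical point. However, the modes have momentum at least $k$ in the limit, and therefore energy at least $k$. They can then be split into almost local creation and annihilation parts, as in the scattering theory of massless particles~\cite{Buchholz}. Locality suppresses multiple commutators, and Wick's theorem follows (Appendix B). The limit is a uniform chain whose covariances are the Toeplitz matrices $T_n(X)$ and $T_n(P)$ (Appendix A). Here $[T_n(G)]_{ij}=G_{i-j}$, with
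\beq
\begin{split}
G_m&=\frac1\pi\int_0^\pi dq\,G\big(p(q)\big)\cos mq,\\
p(q)&=\sqrt{k^2+(\Lambda^2-k^2)\,q^2/\pi^2}.
\end{split}
\label{symbol}
\eeq
Hence $S^{(n)}=\Tr h\big(\sqrt{T_n(X)T_n(P)}\big)$, where~\cite{CH}
\beq
h(x)=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2 .
\eeq

Next we examine the entropy. In Appendix C we show that, as $n\to\infty$,
\beq
\begin{split}
S^{(n)}(k)&=n\,\sigma(k)+I(k)+o(1),\\
\sigma(k)&=\frac1\pi\int_0^\pi dq\,h\big(\sqrt{XP}\big)\ \ge\ h\big(\sqrt{1+1/b}\big)>0 .
\end{split}
\label{extensive}
\eeq
The leading term is a radial volume law, and it is present with or without a gap. It reflects the entanglement of the channel with the other degrees of freedom. Similar extensive terms occur in momentum space entanglement~\cite{BMV} and in the equal time algebra of a generalized free field~\cite{BCM}. They do not contradict the area law, because the total entropy is no longer the sum of the channel entropies.

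The entropy of a shell does not bound that of the ball, so we treat the ball separately in Appendix D. If the connected equal time four-point function defined there is nonzero at some momentum between $k$ and $\Lambda$, then
\beq
S_\ell(R)\to\infty\quad\text{as }R\to\infty\text{ at fixed }\Lambda R/\ell .
\label{diverge}
\eeq
A quartic coupling generates such a correlator at first order. The collapse of $S_\ell$ onto a function of $\Lambda R/\ell$ is therefore lost in both phases.

The extensive term cancels in the mutual information. We find (Appendix C)
\beq
I(k)=\frac12\sum_{m\ge1}m\,(\ln X)_m^2+\Delta(k),\quad 0\le\Delta(k)\le\frac{b^2}3 .
\label{classical}
\eeq
The sum is the Shannon mutual information between the values of $\phi$ on the two sides, a quantity studied for long-range harmonic chains in Ref.~\cite{NR}. The important point is that the remainder is bounded uniformly in $k$. Interactions add noise of strength at least $c$ to $\pi$ at every wavelength, and this makes the long wavelength modes classical. For a free field $c=0$, and the bound is lost.

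The sum is controlled by the running exponent
\beq
\gamma(p)=-\frac{d\ln X}{d\ln p},\qquad 0\le\gamma(p)\le1,
\eeq
whose range follows from Eq.~\eqref{KL}. For any $\gamma_0\in[0,1]$ and $k_0\in[k,\Lambda]$, we obtain
\beq
\begin{split}
\left|I(k)-\frac{\gamma_0^2}8\ln\frac\Lambda{k_0}\right|\le{}&
\frac14\int_k^\Lambda\frac{dp}p\left|\gamma(p)-\gamma_0\Theta(p-k_0)\right|\\
&+\frac{b^2}3+C_0,
\end{split}
\label{master}
\eeq
where $\Theta$ is the step function and $C_0$ is a pure number.

In a gapped phase we take $\gamma_0=0$. The integral is then $\ln[X(k)/X(\Lambda)]$, which stays finite as $k\to0$, so $I$ is bounded. At a critical point we use the standard scaling form
\beq
X(p)=X_0\,p^{-1+\eta}\left[1+O(p^\delta)\right],\qquad\delta>0 .
\label{scaling}
\eeq
It implies $\gamma=1-\eta+O(p^{\delta/2})$. Choosing $\gamma_0=1-\eta$ and $k_0=k$ gives Eq.~\eqref{main}. At the 2+1 dimensional Ising point $\eta\simeq0.0363$~\cite{KPSV}, and the coefficient is $0.1161$. If $\phi$ creates a Goldstone boson, $\rho$ has an atom at $\mu=0$, and $\gamma\to1$ as $p\to0$. Then $I=[\frac18+o(1)]\ln[\Lambda/k]$.

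Equation~\eqref{master} also describes the approach to a transition. Suppose that $b$ stays bounded and that $\gamma$ crosses over from $1-\eta$ to $0$ at $p\sim1/\xi$, with power law corrections on both sides. Choosing $k_0=\max(k,1/\xi)$ shows that the growth in Eq.~\eqref{main} stops when $R/\ell$ reaches the correlation length $\xi$.

Without any scaling hypothesis, every interacting field obeys
\beq
I(k)\le\frac18\ln\frac\Lambda k+\frac{b^2}3 .
\label{ceiling}
\eeq
This should be compared with $I=2S_\ell\simeq\frac13\ln[\Lambda/k]$ for the free massless field~\cite{SMS,HV}. In the $O(N)$ model the coefficient per component tends to $1/8$ as $N\to\infty$, although the two-point function at $N=\infty$ is that of a free field. The limits $N\to\infty$ and $k\to0$ therefore do not commute. We expect the free slope to remain visible for $c\ll k\ll\Lambda$, but we have not derived this crossover.

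One may also ask whether the growing mutual information represents entanglement. It does not. In the limiting state, the entanglement of formation of the two shells obeys (Appendix E)
\beq
E_F(A_n:B_n)\le\tfrac94\,b^2\,h\big(\sqrt{3b}\big)
\label{EF}
\eeq
for all $n$ and $k$. In the free massless theory, by contrast, the whole logarithm is entanglement.

To summarize, the channel resolved signature of criticality extends to interacting fields, provided that the entropy is replaced by the mutual information. Its coefficient is then fixed by the anomalous dimension. Two limits on the scope should be noted. First, the thickness of the shells is sent to infinity after $R$. For the mutual information between the entire interior and exterior of a channel, $I(k)$ is a lower bound by monotonicity, and we have not proved a matching upper bound. Second, in $d\ge3$ one does not expect a nontrivial continuum $\phi^4$ theory, and cut-off models that break Lorentz invariance are not covered by our proofs.

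\newpage
\onecolumngrid
\appendix
\section{Supplementary Material}

\section{Appendix A: Radial Modes in the Scaling Limit}

This appendix collects the properties of the modes that are used later. Limits are taken as $R\to\infty$ with $\ell/R\to k$, and mode labels stay a fixed number of steps from the last mode in the ball. Constants $C$ are independent of $\ell$ and $R$. We use the bounds~\cite{DLMF}
\beq
|J_\nu(x)|\le\nu^{-1/3},\qquad |J_\nu(x)|\le\left(\frac{ex}{2\nu}\right)^\nu .
\label{Jbounds}
\eeq

We first show that, for any $G$ continuous on $(0,\Lambda]$ with $|G(p)|\le C/p$,
\beq
\int_0^\Lambda dp\,G(p)\,e_i(p)e_j(p)\ \longrightarrow\ G_{i-j},
\label{toeplitzlimit}
\eeq
with $G_m$ as in Eq.~\eqref{symbol}. Both $X$ and $P$ are of this type. Put $\kappa=\sqrt{p^2-k^2}$ and $K=\sqrt{\Lambda^2-k^2}$, and let
\beq
\Phi(x)=\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x-\frac\pi4 .
\eeq
Debye's expansions of $J_\nu$ and $J_\nu'$~\cite{DLMF} give $r_{j+1}-r_j\to\pi/K$ and $N_j\to\sqrt{\pi/K}$. For fixed $\varepsilon>0$ they also give, uniformly on $k+\varepsilon\le p\le\Lambda$,
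\beq
e_j(p)=\sqrt{\frac{2p}{\kappa K}}\,\cos\Phi(pr_j)+o(1).
\eeq
In the product $e_ie_j$, the difference of the phases tends to $\pi\kappa(i-j)/K$. Their sum has a $p$ derivative of order $R$, so its contribution vanishes. Since $p\,dp=\kappa\,d\kappa$, the substitution $q=\pi\kappa/K$ gives the part of $G_{i-j}$ with $p(q)\ge k+\varepsilon$.

Now take $G=1$ and $i=j$. As $e_j$ is normalized, its limiting weight on $p<k+\varepsilon$ is $O(\sqrt\varepsilon)$. This controls the range $k/2<p<k+\varepsilon$, where $G$ is bounded. On $p<k/2$, the second bound in Eq.~\eqref{Jbounds} makes the integral exponentially small. Letting $\varepsilon\to0$ proves Eq.~\eqref{toeplitzlimit}.

We also need the fact that the channel is delocalized. If $u(\xx)$ has angular dependence $Y$ and momenta below $\Lambda$, then
\beq
\|u\|_\infty\le C\,\ell^{-1/3}\,\|u\|_2 .
\label{sup}
\eeq
Indeed, the Cauchy--Schwarz inequality gives
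\beq
|u(\xx)|^2\le\|u\|_2^2\;Y(\hat\xx)^2\,r^{2-d}\int_0^\Lambda dp\,p\,J_\nu(pr)^2 ,
\eeq
and the addition theorem gives $Y^2\le C\ell^{d-2}$. For $r\ge\nu/2\Lambda$ we use the first bound in Eq.~\eqref{Jbounds}. For $r<\nu/2\Lambda$ the second bound makes the right side exponentially small.

\section{Appendix B: Gaussian Limit of a Channel}

The precise content of (H2) is as follows. For real Schwartz functions $g(\xx)$, the operators $\phi(t,g)$ and $\pi(t,g)$ act on a common invariant domain containing the vacuum $\Omega$. At $t=0$ their real linear combinations extend to self-adjoint operators obeying the Weyl relations. Each correlator of these operators is bounded by a polynomial in the times multiplied by Schwartz seminorms of the test functions. The same holds for its H\"older quotient in the times, with some positive exponent. These bounds are uniform under independent translations of the test functions.

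Let $O_a$ be finitely many fixed Hermitian polynomials in the smeared time zero fields, and let $O_a(\xx)$ be their translates. Let $u_a$ be real Schwartz functions whose Fourier transforms vanish for $|\pp|<p_0$, where $p_0>0$ is fixed. Define
\beq
F=\sum_a\int d\xx\,u_a(\xx)\,O_a(\xx),\qquad u=\sum_a|u_a| .
\eeq
We prove two statements. First,
\beq
|\langle F^n\rangle|\le C_n\left(\|u\|_2+\|u\|_\infty\right)^n .
\label{moments}
\eeq
Second, along any sequence with $\|u\|_2$ bounded and $\|u\|_\infty\to0$,
\beq
\langle F^{2n}\rangle-(2n-1)!!\,\langle F^2\rangle^n\to0,\qquad\langle F^{2n+1}\rangle\to0 .
\label{wick}
\eeq
The commutator method is adapted from Ref.~\cite{Buchholz}.

Choose a real even Schwartz function $\beta(t)$ with $\beta(0)=1$ and Fourier support in $[-p_0,p_0]$. Define the Hermitian operator
\beq
\tilde F=\frac1\pi\int\frac{dt}t\,\beta(t)\,\left[F(t)-F(0)\right],
\eeq
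and define $\tilde O_a$ in the same way. H\"older continuity makes these integrals converge inside any correlator. This remains true with several such factors, since a multiple difference is bounded by a power of the smallest $|t_i|$, and hence by a power of $\prod_i|t_i|$.

The vector $F\Omega$ contains only momenta $|\pp|\ge p_0$. By the spectrum condition it contains only energies $H\ge p_0$. For such energies $\frac1\pi\int dt\,\beta(t)\sin(Ht)/t=1$, so $\tilde F\Omega=iF\Omega$. Therefore
\beq
a=\tfrac12\big(F+i\tilde F\big)\quad\text{obeys}\quad a\,\Omega=0,\qquad F=a+a^\dagger,\qquad\langle F^2\rangle=\langle[a,a^\dagger]\rangle .
\label{split}
\eeq

Correlators of the translates of $O_a$ and $\tilde O_a$ are bounded uniformly in the positions. Moreover, a nested commutator of strictly localized operators vanishes unless their supports form a causally connected cluster. The test functions and $\beta$ have rapidly decreasing tails. A correlator containing nested commutators of the $O_a$ and $\tilde O_a$ therefore decays faster than any power of the relative positions within each commutator.

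Now expand $\langle(a+a^\dagger)^n\rangle$. In any term, pick a factor that is a single $a$ or $a^\dagger$. Move it to the right in the first case, or to the left in the second, until it annihilates the vacuum. This leaves a sum of terms in which it has been commuted with one other factor, so the number of single factors decreases. After finitely many steps we have a sum of terms $\langle\mathcal C_1\cdots\mathcal C_r\rangle$. Each $\mathcal C_i$ is a nested commutator of $n_i\ge2$ operators, and $\sum_in_i=n$. In each $\mathcal C_i$, bound all but two of the test functions by $\|u\|_\infty$, and apply Young's inequality to the other two. This gives
\beq
|\langle\mathcal C_1\cdots\mathcal C_r\rangle|\le C\prod_{i=1}^r\|u\|_2^2\,\|u\|_\infty^{n_i-2},
\label{nested}
\eeq
which proves Eq.~\eqref{moments}. It also shows that every term with some $n_i\ge3$ vanishes in the limit. In particular the odd moments vanish.

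In the remaining terms each factor is $\pm\mathcal C$, with $\mathcal C=[a,a^\dagger]$. The squared norm of $(\mathcal C-\langle\mathcal C\rangle)\Omega$ is an integral of the connected correlator of two commutators, located near $\xx$ and $\xx'$. The region $|\xx-\xx'|\le L$ contributes at most $CL^d\|u\|_\infty^2\|u\|_2^2$, which tends to zero at fixed $L$. The rest is uniformly small for large $L$, by the cluster property of a unique vacuum~\cite{SW}. No rate of decay is needed here. Thus $(\mathcal C-\langle\mathcal C\rangle)\Omega\to0$. By the Cauchy--Schwarz inequality and Eq.~\eqref{nested}, we may replace the factors $\mathcal C$ by $\langle F^2\rangle$ one at a time. The resulting sum is that of a harmonic oscillator with $[a,a^\dagger]=\langle F^2\rangle$, which proves Eq.~\eqref{wick}.

To apply this to the channel, let $F$ be a fixed real combination of the $\phi_j$ and $\pi_j$ in $A_nB_n$. Let $F'$ be obtained by replacing $e_j$ with $\zeta e_j$, where $0\le\zeta(p)\le1$ is smooth and supported in $(k/2,\Lambda)$. Then $F'$ has the form above, with $O_1=\phi(\theta_0)$ and $O_2=\pi(\theta_0)$. Here $\theta_0$ is a radial Schwartz function whose Fourier transform is $1$ for $p\le\Lambda$. By Eq.~\eqref{sup}, $\|u\|_\infty\to0$. So the moments, and hence the distribution, of $F'$ converge to those of a Gaussian.

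The Weyl relations give
\beq
\big|\langle e^{iF}\rangle-\langle e^{iF'}\rangle\big|\le\|(F-F')\Omega\|+\tfrac12\big|[F,F']\big| .
\eeq
The same estimate defines $e^{iF}$ for the functions $f_j$, which are not Schwartz. By Eq.~\eqref{toeplitzlimit}, the limit of the right side is arbitrarily small if $\zeta=1$ on most of $(k,\Lambda)$. The characteristic function of $A_nB_n$ therefore converges to that of the Gaussian state with covariances $T_{2n}(X)$ and $T_{2n}(P)$.

For finitely many modes, pointwise convergence of characteristic functions to that of a state implies convergence in trace norm~\cite{CuH}. The von Neumann entropy is continuous in trace norm on states of bounded oscillator energy~\cite{Winter}, and Eq.~\eqref{toeplitzlimit} bounds this energy. The limits $R\to\infty$ in Eq.~\eqref{defs} thus exist and equal the Gaussian entropies.

\section{Appendix C: Entropy and Mutual Information of the Limiting Chain}

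We regard all functions of $p$ as even periodic functions of $q$, through Eq.~\eqref{symbol}. At fixed $k>0$ they are Lipschitz. Define $\EE(G,G')=\sum_{m\ge1}m\,G_mG'_m$. The strong Szeg\H{o} theorem~\cite{Simon} states that, for positive Lipschitz $G$,
\beq
0\le\ln\det T_n(G)-n(\ln G)_0\ \nearrow\ \EE(\ln G,\ln G)\qquad(n\to\infty).
\label{szego}
\eeq

It is convenient to use the variable $s=\ln\tan(q/2)$, and to write a dot for $d/ds$. We integrate each Fourier coefficient by parts and use
\beq
\sum_{m\ge1}\frac{\sin mq\,\sin mq'}m=\frac12\ln\left|\frac{\sin\frac12(q+q')}{\sin\frac12(q-q')}\right|=\frac12\ln\coth\frac{|s-s'|}2 .
\eeq
The result is
\beq
\EE(G,G')=\frac14\iint ds\,ds'\,\dot G(s)\,w(s-s')\,\dot G'(s'),\qquad
w(s)=\frac2{\pi^2}\ln\coth\frac{|s|}2 .
\label{form}
\eeq
The kernel $w$ is positive and has unit integral. Hence
\beq
|\EE(G,G')|\le\tfrac14\|\dot G\|_\infty\|\dot G'\|_1 .
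\label{formbound}
\eeq
The change of variables has the Jacobian
\beq
\chi(s)\equiv\frac{d\ln p}{ds}=\frac{\sin q}q\left(1-\frac{k^2}{p^2}\right)\in[0,1].
\eeq
By Eq.~\eqref{KL}, $P$ and $1/X$ increase with $p$, and their logarithmic derivatives are at most $1$. Also $1/X\le P\le P(\Lambda)$. For both $G=P$ and $G=1/X$ we therefore have
\beq
0\le\dot G\le P(\Lambda),\qquad\|\dot G\|_1\le P(\Lambda).
\label{mono}
\eeq

We now derive Eqs.~\eqref{extensive} and \eqref{classical}. The identity $h(x)=1-\ln2+\frac12\int_0^1d\tau\ln(x^2-\tau^2)$ gives
\beq
S^{(n)}=n(1-\ln2)+\frac12\ln\det T_n(X)+\frac12\int_0^1d\tau\,\ln\det\left[T_n(Q_\tau)+\tau^2D_n\right],
\eeq
where
\beq
Q_\tau=P-\frac{\tau^2}X\ge c,\qquad D_n=T_n(1/X)-T_n(X)^{-1}\ge0 .
\eeq
The matrix $D_n$ is positive because the inverse of a block of a positive operator is at most the corresponding block of its inverse. Since $T_n(Q_\tau)\ge c$, adding $\tau^2D_n$ raises $\ln\det T_n(Q_\tau)$ by an amount between $0$ and $\tau^2\,\Tr D_n/c$. The same identity for $h$ gives $\sigma=1-\ln2+\frac12\int_0^1d\tau\,[\ln(XQ_\tau)]_0$. With Eq.~\eqref{szego}, we get
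\beq
S^{(n)}-n\sigma=\frac12\left[\ln\det T_n(X)-n(\ln X)_0\right]+\Delta_n,\qquad
0\le\Delta_n\le\frac12\max_\tau\EE(\ln Q_\tau,\ln Q_\tau)+\frac{\Tr D_n}{6c}.
\label{Deltan}
\eeq
By Eq.~\eqref{mono}, $\|\dot Q_\tau\|_\infty\le P(\Lambda)$ and $\|\dot Q_\tau\|_1\le2P(\Lambda)$. Equation~\eqref{formbound} then gives $\EE(\ln Q_\tau,\ln Q_\tau)\le b^2/2$.

To control $\Tr D_n$, consider $L_n(\varepsilon)=\ln\det T_n(X+\varepsilon)-n[\ln(X+\varepsilon)]_0$ near $\varepsilon=0$. We have $L_n'(0)=-\Tr D_n$. Also $L_n''=\Tr T_n[(X+\varepsilon)^{-2}]-\Tr[T_n(X+\varepsilon)]^{-2}\ge0$, by Jensen's inequality. So the $L_n$ are convex, and by Eq.~\eqref{szego} they converge to a differentiable function. Their derivatives then converge too, and
\beq
\lim_{n\to\infty}\Tr D_n=-2\,\EE(\ln X,1/X)\le\tfrac12P(\Lambda).
\eeq
In the last step we used Eqs.~\eqref{formbound} and \eqref{mono}, with $|d\ln X/ds|=\gamma\chi\le1$. Thus $\limsup\Delta_n\le b^2/4+b/12\le b^2/3$.

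Strong subadditivity and translation invariance make $S^{(n)}-n\sigma$ concave in $n$. It is nonnegative and bounded by Eq.~\eqref{Deltan}, so it increases to a finite limit. The mutual information $2S^{(n)}-S^{(2n)}$ tends to the same limit. This proves Eq.~\eqref{classical} and the first line of Eq.~\eqref{extensive}. The lower bound on $\sigma$ follows from $XP\ge1+cX\ge1+1/b$.

It remains to evaluate the sum in Eq.~\eqref{classical}. By Eq.~\eqref{form}, it is
\beq
\frac12\,\EE(\ln X,\ln X)=\frac18\,W[\gamma\chi],\qquad W[g]\equiv\iint ds\,ds'\,g(s)\,w(s-s')\,g(s').
\eeq
For functions with values in $[0,1]$,
\beq
W[g]\le\|g\|_1,\qquad\big|W[g]-W[g']\big|\le2\|g-g'\|_1 .
\label{Wlip}
\eeq
Since $\|\gamma\chi\|_1\le\|\chi\|_1=\ln(\Lambda/k)$, the first inequality proves Eq.~\eqref{ceiling}.

Next let $g_0=\chi\,\Theta(p-k_0)$, so that $\|g_0\|_1=\ln(\Lambda/k_0)$. The second inequality gives
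\beq
\big|W[\gamma\chi]-\gamma_0^2\,W[g_0]\big|\le2\int_k^\Lambda\frac{dp}p\,\big|\gamma(p)-\gamma_0\Theta(p-k_0)\big| .
\label{compare}
\eeq
Put $s_k=\ln(k/\Lambda)$. For $s\le0$ we have $\frac\pi2e^s\le q\le2e^s$, and for all $s$ we have $\sin q=1/\cosh s$. With $k\le\Lambda/2$, these give
\beq
\chi\le e^{2(s-s_k)}\ \ (s<s_k),\qquad
1-\chi\le e^{2s}+6e^{-2(s-s_k)}\ \ (s_k<s<0),\qquad
\chi\le2e^{-s}\ \ (s>0).
\eeq
So $\chi$ is within $L^1$ distance $6$ of the indicator function of $[s_k,0]$. Consequently $g_0$ is within distance $6$ of the indicator function of an interval, whose length $L$ obeys $|L-\ln(\Lambda/k_0)|\le6$. For that indicator, $W=L-\int ds\,\min(|s|,L)\,w(s)$, and $\int|s|\,w\,ds$ is finite. By Eq.~\eqref{Wlip}, $W[g_0]$ differs from $\ln(\Lambda/k_0)$ by at most a pure number. Together with Eqs.~\eqref{classical} and \eqref{compare}, this proves Eq.~\eqref{master}.

Finally, we check the two limits of $\gamma$ used in the main text. By Eq.~\eqref{KL}, $X$ is a convex function of $y=p^2$. Its derivative lies between the difference quotients with steps $\pm\varepsilon y$. Inserting Eq.~\eqref{scaling} gives $\gamma=1-\eta+O(\varepsilon+p^\delta/\varepsilon)$, and we choose $\varepsilon\propto p^{\delta/2}$. If instead $\rho$ has an atom of weight $Z>0$ at $\mu=0$, dominated convergence gives $pX\to Z$ and $-p^2X'\to Z$. Hence $\gamma\to1$.

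\section{Appendix D: Entropy of the Whole Ball}

We prove Eq.~\eqref{diverge} by constructing observables outside the channel that are correlated with the modes in the ball. Let $\theta$ be a real radial function whose Fourier transform is smooth and compactly supported in $0<p<\Lambda$. Let $\theta_\xx$ be its translate, and define
\beq
\varphi(\xx)=\phi(\theta_\xx),\qquad v=\langle\varphi^2\rangle,\qquad O(\xx)=\varphi(\xx)^3-3v\,\varphi(\xx).
\eeq
Let $U(p)$ and $V(p)$ be the Fourier transforms of $\langle\phi(\xx)O(0)\rangle$ and $\langle O(\xx)O(0)\rangle$. The first of these correlators is the connected four-point function $\langle\phi(\xx)\varphi(0)\varphi(0)\varphi(0)\rangle_c$. Both $U$ and $V$ are smooth on $0<p<\Lambda$, because Eq.~\eqref{split} expresses them there through rapidly decreasing commutators.

The hypothesis behind Eq.~\eqref{diverge} is that $U(p)\ne0$ for some $\theta$ and some $p\in(k,\Lambda)$. At first order in a quartic coupling, the connected equal time four-point function is proportional to $1/[\omega_1\omega_2\omega_3\omega_4(\omega_1+\omega_2+\omega_3+\omega_4)]$, where $\omega_i$ are the free energies. This has one sign, so at that order the hypothesis holds for suitable $\theta$ with nonnegative Fourier transform.

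Choose a smooth $\zeta\ge0$, not identically zero, supported in a subinterval of $(k,\Lambda)$ where $U$ has one sign. Let $u_j$ be given by Eq.~\eqref{fj} with $e_j$ replaced by $\zeta e_j$. Let $\Pi$ project onto functions with angular dependence $Y$, and set $\epsilon(\xx)=\phi(\Pi\theta_\xx)$. Define
\beq
F_j=\int d\xx\,u_j\left[\varphi^3-3v\varphi\right],\qquad
F_j^\perp=\int d\xx\,u_j\left[(\varphi-\epsilon)^3-3v(\varphi-\epsilon)\right].
\eeq
The variables $F_j^\perp$ involve $\phi$ only on test functions orthogonal to the channel. They commute exactly with each other and with every $\phi_i$ and $\pi_i$. All variables in this appendix are functions of the time zero field $\phi$, so we treat them as classical random variables.

We first show that $F_j^\perp-F_j\to0$ in $L^2$. Convolution with a radial Schwartz function $g$ acts on the radial factor of $r^{-(d-1)/2}u(r)Y$ through a kernel $g_\ell(r,r')$. By the Funk--Hecke formula,
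\beq
g_\ell(r,r')=(rr')^{(d-1)/2}\int d\hat\xx'\,g(r\hat\xx-r'\hat\xx')\,P_\ell(\hat\xx\cdot\hat\xx'),
\eeq
where the normalized Gegenbauer polynomial obeys $|P_\ell|\le1$. Since $|r\hat\xx-r'\hat\xx'|^2=(r-r')^2+rr'|\hat\xx-\hat\xx'|^2$, we have
\beq
|g_\ell(r,r')|\le C_M\,(1+|r-r'|)^{-M}
\label{kernel}
\eeq
for every $M$, uniformly in $\ell$. Take $g$ to have Fourier transform $\zeta$. Then
\beq
u_j(\xx)=\frac{N_j\,Y(\hat\xx)}{r^{(d-1)/2}}\,g_\ell(r,r_j),\qquad
\epsilon(\xx)=\frac{Y(\hat\xx)}{r^{(d-1)/2}}\,\psi(r),
\eeq
where $\psi(r)$ is $\phi$ smeared with the channel function of radial profile $\theta_\ell(r,\cdot)$. By Eqs.~\eqref{kernel}, \eqref{sup} and \eqref{moments}, every moment of $\psi(r)$ is bounded uniformly in $r$ and $\ell$. Equation~\eqref{sup} also gives $\|\Pi\theta_\xx\|_2^2\le\|\theta\|_1\|\Pi\theta_\xx\|_\infty\le C\ell^{-1/3}\|\Pi\theta_\xx\|_2$. Hence $\epsilon(\xx)=O(\ell^{-1/3})$ in every $L^n$, uniformly in $\xx$.

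Expanding the cube gives
\beq
F_j^\perp-F_j=N_j\int dr\,g_\ell(r,r_j)\,\psi(r)\int d\hat\xx\,Y(\hat\xx)^2\left[-3(\varphi^2-v)+3\varphi\epsilon-\epsilon^2\right].
\eeq
The last two terms in the bracket vanish in every $L^n$. The first is the average of a local variable of zero mean against the probability measure $Y^2d\hat\xx$ on the sphere of radius $r$. For fixed $r-r_j$, this measure gives weight at most $C\ell^{d-2}(L/R)^{d-1}\to0$ to any ball of radius $L$. By clustering the average tends to zero in $L^2$. Its higher moments are bounded, so it also tends to zero in $L^4$. H\"older's inequality, Eq.~\eqref{kernel} and dominated convergence now give $F_j^\perp-F_j\to0$ in $L^2$.

Pick $n$ labels $j$ inside the ball and next to its surface, spaced $M$ apart. Measuring the corresponding $F_j^\perp$ prepares an ensemble whose average is the state of the channel in the ball. Holevo's bound~\cite{Holevo} states that the information any measurement yields about the label of an ensemble is at most the entropy of the average state. Therefore
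\beq
S_\ell(R)\ge I_{\rm cl}\big(\{\phi_j\}:\{F_j^\perp\}\big),
\eeq
where $I_{\rm cl}$ is the Shannon mutual information.

By Appendix B, applied to arbitrary linear combinations, the variables $(\phi_j,F_j)$ become jointly Gaussian. The same then holds for $(\phi_j,F_j^\perp)$. By Eq.~\eqref{toeplitzlimit}, the limiting covariances are
\beq
\langle\phi_i\phi_j\rangle=\tfrac12X_{i-j},\qquad\langle\phi_iF_j\rangle=(\zeta U)_{i-j},\qquad\langle F_iF_j\rangle=(\zeta^2V)_{i-j}.
\eeq
As $M\to\infty$ the $n$ pairs become independent, by the Riemann--Lebesgue lemma. Each pair has the same correlation coefficient $\alpha$, and $\alpha\ne0$ because $(\zeta U)_0\ne0$. Mutual information is lower semicontinuous under convergence in distribution. Taking $R\to\infty$ and then $M\to\infty$, we find
\beq
\liminf_{R\to\infty}S_\ell(R)\ge-\frac n2\ln(1-\alpha^2).
\eeq
Since $n$ is arbitrary, Eq.~\eqref{diverge} follows.

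\section{Appendix E: Entanglement of Formation}

We bound $E_F$ by writing the limiting state as a mixture of displaced pure Gaussian states, as in Ref.~\cite{Wolf}. Write $T(G)=T_{2n}(G)$, and let $Z$ be the block of $T(P)$ that connects $A_n$ to $B_n$. The entry $P_m$ occurs at most $m$ times in $Z$. By Eqs.~\eqref{formbound} and \eqref{mono},
\beq
\Tr Z^TZ\le\EE(P,P)\le\tfrac14P(\Lambda)^2 .
\eeq
So at most $9b^2/4$ singular values of $Z$ exceed $c/3$. We can thus write $Z=Z_1+Z_2$, where $Z_1$ has rank at most $9b^2/4$ and $\|Z_2\|\le c/3$. Define
\beq
\Gamma=T(P)-\frac c3-\begin{pmatrix}0&Z_2\\Z_2^T&0\end{pmatrix}.
\eeq
Since $T(P)-T(X)^{-1}\ge T(Q_1)\ge c$, we have
\beq
T(X)^{-1}+\frac c3\ \le\ \Gamma\ \le\ T(P)\ \le\ P(\Lambda).
\eeq
In particular $\Gamma^{-1}\le T(X)$ and $\Gamma\le T(P)$. The limiting state is therefore obtained from the pure Gaussian state with covariances $(\Gamma^{-1},\Gamma)$ by random classical displacements. Displacements are local unitaries, so $E_F$ is at most the entanglement entropy of this pure state.

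That entropy is $\sum_ih(x_i)$, where the $x_i^2$ are the eigenvalues of
\beq
(\Gamma^{-1})_{AA}\,\Gamma_{AA}=1-(\Gamma^{-1})_{AB}\,Z_1^T .
\eeq
At most $9b^2/4$ of them differ from $1$, and each is at most $\|\Gamma\|\,\|\Gamma^{-1}\|\le3b$. This proves Eq.~\eqref{EF}.

\end{document}
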